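# The Bondal–Orlov criterion by taking a trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bondal–Orlov criterion for a functor between derived categories to be fully faithful. The deformation theory in the known proofs is replaced by computing the trace of one endomorphism of a vector bundle in two ways. The argument does not use a Fourier–Mukai kernel, so it proves the criterion for every exact functor with both adjoints.

## 1. Introduction

Throughout, $k$ is an algebraically closed field, varieties are irreducible, and points are closed. We write $D(M)$ for the bounded derived category of coherent sheaves on $M$, $\mathcal O_x$ for the skyscraper sheaf of a point $x$, and $\operatorname{Hom}^i(B,C)=\operatorname{Hom}(B,C[i])$. Pullbacks, pushforwards and tensor products of complexes are derived.

Let $M$ be a smooth variety of dimension $m$. For an exact functor $\Phi$ defined on $D(M)$, consider the conditions

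* **(i)** $\operatorname{Hom}^i(\Phi\mathcal O_x,\Phi\mathcal O_y)=0$ unless $x=y$ and $0\le i\le m$;
* **(ii)** $\operatorname{Hom}(\Phi\mathcal O_x,\Phi\mathcal O_x)=k$ for every $x$.

**Theorem 1** (Bondal–Orlov [BO, Theorem 1.1]). *Suppose $\operatorname{char}k=0$. Let $M$ and $X$ be smooth complete varieties and let $E\in D(M\times X)$. The functor*
$$\Phi_E=p_{X*}\bigl(E\otimes p_M^*(-)\bigr)\colon D(M)\to D(X)$$
*is fully faithful if and only if it satisfies (i) and (ii).*

Completeness is tacit in [BO], whose proof uses Serre duality. Section 5 shows that it can be weakened but not dropped.

### Previous proofs

The original proof studies a convolution kernel on $M\times M$. It then uses the Atiyah class to construct a connection along a formal curve, and integrates that connection.

The simplest proof I know in the literature is Bridgeland's [Br, Theorem 5.1], which is also the textbook proof [Hu, §7.1]. The extensions to singular varieties [HLS1, HLS2, Sa] and to stacks [LP, HP] follow its plan in characteristic zero.

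Let $L$ be the left adjoint of $\Phi$. Bridgeland observes that $L\Phi\mathcal O_x$ is the structure sheaf of a finite subscheme $Z$ supported at $x$, and that it suffices to show that $Z$ is reduced. This is the difficult step. It uses:

1. composition of kernels, to represent $L\Phi$ by an object $Q$ on $M\times M$;
2. base change and a flatness criterion, to show that $Q$ is a flat family of sheaves;
3. an identification of the action of $L\Phi$ on $\operatorname{Ext}^1$ with the Kodaira–Spencer map of $Q$;
4. the Hilbert scheme and its tangent spaces;
5. generic smoothness, which gives the result at a general point, and flatness again to reach all points.

### What is new

We prove that $Z$ is reduced using none of these five ingredients. The proof works directly at each point, and uses only minimal free resolutions, Nakayama's lemma and the trace of a matrix. It gives a stronger statement.

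**Theorem 2.** *Let $M$ be a smooth variety over $k$, not necessarily complete, in any characteristic. Let $\Phi\colon D(M)\to\mathcal C$ be a $k$-linear exact functor to a $k$-linear triangulated category. Suppose that $\Phi$ has a left and a right adjoint and satisfies (i) and (ii). Then*
$$d=\dim_k\operatorname{Hom}(\Phi\mathcal O_M,\Phi\mathcal O_x)$$
*is a positive integer independent of $x$. If $d\ne0$ in $k$, in particular if $\operatorname{char}k=0$, then $\Phi$ is fully faithful.*

The version for an abstract target in [LP, Theorem 1.1] also assumes that $L\Phi$ is of Fourier–Mukai type. Theorem 2 removes that assumption. In characteristic $p$, the criterion of [HLS2, Theorem 3.8] and [Sa, §2] for integral functors assumes $d=1$ or an equivalent condition. Given (i) and (ii), we need only $p\nmid d$.

The idea is as follows. A function $f$ near $x$ induces an endomorphism $\theta$ of a vector bundle of rank $d$. Its only eigenvalue at a point $y$ is $f(y)$, so its trace is $d\cdot f$. On the other hand, the unit of adjunction gives a basis over $Z$ in which $\theta$ has a constant matrix. Hence every function is constant on $Z$.

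**Credit.** Steps 1 and 5 below follow [Br]. Part (c) of the lemma is the point case of [BO, Proposition 1.5]; see also [Hu, Lemma 7.2]. The integer $d$ appears in [HLS2, Sa] as the rank of the pushforward of a convolution kernel. Olander [Ol, §3] also tests against points to obtain vector bundles from a functor with no given kernel. The new argument is in Steps 3 and 4. Everything we take from these sources is proved below.

## 2. A local lemma

Let $C\in D(M)$ and $y\in M$. The local ring $\Lambda=\mathcal O_{M,y}$ is regular of dimension $m$. So the stalk $C_y$ has a minimal free resolution $P$: a bounded complex of finite free $\Lambda$-modules such that $P\otimes k$ has zero differential. The Koszul complex gives $\operatorname{RHom}_\Lambda(k,\Lambda)\cong k[-m]$, and hence $\operatorname{RHom}_\Lambda(k,P)\cong(P\otimes k)[-m]$. Morphisms to and from $\mathcal O_y$ can be computed on stalks, so

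$$\dim\operatorname{Hom}^i(C,\mathcal O_y)=\operatorname{rank}P^{-i}=\dim\operatorname{Hom}^{m-i}(\mathcal O_y,C).\tag{1}$$

**Lemma.** *Let $C\in D(M)$.*

*(a) If $\operatorname{Hom}^i(\mathcal O_y,C)=0$ for all $y$ and $i$, then $C=0$.*

*(b) If $\operatorname{Hom}^i(C,\mathcal O_y)=0$ for all $y$ and all $i\neq0$, then $C$ is a vector bundle in degree $0$.*

*(c) Fix $x\in M$. Suppose that $\operatorname{Hom}^i(C,\mathcal O_y)=0$ unless $y=x$ and $0\le i\le m$, or that the same holds for $\operatorname{Hom}^i(\mathcal O_y,C)$. Then $C$ is a sheaf of finite length in degree $0$, supported at $x$.*

*Proof.* Parts (a) and (b) are immediate from (1).

By (1), the two hypotheses in (c) are equivalent. They imply that $C_y=0$ for $y\ne x$ and that $C$ has no cohomology in positive degrees. If $\mathcal H^a(C)$ is the lowest nonzero cohomology sheaf, then
$$\operatorname{Hom}^a(\mathcal O_x,C)=\operatorname{Hom}(\mathcal O_x,\mathcal H^a(C))\ne0,$$
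because a nonzero module of finite length has a nonzero socle. Hence $a\ge0$. ∎

## 3. Proof of Theorem 2

Let $L$ and $R$ be the left and right adjoints of $\Phi$, and put $S=L\Phi$ and $T=R\Phi$. For $B,C\in D(M)$ there are natural $k$-linear identifications

$$\operatorname{Hom}^i(SB,C)=\operatorname{Hom}^i(\Phi B,\Phi C)=\operatorname{Hom}^i(B,TC).\tag{2}$$

By (i), (2) and part (c) of the lemma, $S\mathcal O_y$ and $T\mathcal O_y$ are sheaves of finite length supported at $y$, for every $y$. By (ii) they are nonzero.

### Step 1. The subscheme $Z$

Fix $x\in M$. The counit $\varepsilon\colon S\mathcal O_x\to\mathcal O_x$ corresponds under (2) to the identity of $\Phi\mathcal O_x$. By (ii), it is a basis of $\operatorname{Hom}(S\mathcal O_x,\mathcal O_x)$. By Nakayama's lemma, any element that $\varepsilon$ maps to $1$ generates $S\mathcal O_x$. We may therefore identify $\varepsilon$ with the restriction map
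$$\varepsilon\colon\mathcal O_Z\to\mathcal O_x$$
for a finite subscheme $Z\subset M$ supported at $x$.

Let $\sigma\colon\Phi\mathcal O_x\to\Phi L\Phi\mathcal O_x=\Phi\mathcal O_Z$ be the unit of the same adjunction. The triangle identity says

$$\Phi(\varepsilon)\circ\sigma=\mathrm{id}.\tag{3}$$

### Step 2. Vector bundles

Let $A$ be a line bundle on $M$. By (2),
$$\operatorname{Hom}^i(SA,\mathcal O_y)=\operatorname{Hom}^i(A,T\mathcal O_y).$$
This space vanishes for $i\ne0$, and for $i=0$ its dimension is the length of $T\mathcal O_y$. By part (b) of the lemma, $SA$ is a vector bundle whose rank is this length. As $M$ is connected, the length is independent of $y$. Taking $A=\mathcal O_M$ shows that it equals $d$. Thus $d$ is a positive integer independent of the point.

Let $V_A$ be the dual bundle of $SA$, and put $V=V_{\mathcal O_M}$. For a finite subscheme $W\subset M$, write $V_A(W)$ for the space of sections of $V_A|_W$. Then, as $k$-vector spaces,

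$$V_A(W)=\operatorname{Hom}(SA,\mathcal O_W)=\operatorname{Hom}(\Phi A,\Phi\mathcal O_W)=\operatorname{Hom}(A,T\mathcal O_W).\tag{4}$$

A map $u\colon A\to\mathcal O_M$ induces a map of vector bundles $u^*\colon V\to V_A$, the dual of $Su$. On the three Hom spaces in (4), it is precomposition with $Su$, $\Phi u$ and $u$ respectively.

### Step 3. An endomorphism with trace $d\cdot f$

Let $f$ lie in the maximal ideal of $\mathcal O_{M,x}$. View $f$ as a rational function, and let $H$ be its divisor of poles. Put $A=\mathcal O_M(-H)$ and $U=M\setminus H$, so that $x\in U$. Let
$$u,v\colon A\to\mathcal O_M$$
be the inclusion and multiplication by $f$.

Let $y\in U$. By (4), the fibre $V(y)$ is $\Gamma(T\mathcal O_y)$. The sheaf $T\mathcal O_y$ is supported at $y$, and near $y$ the map $u$ is an isomorphism and $v=fu$. Hence $u^*\colon V(y)\to V_A(y)$ is bijective, and $v^*(s)=u^*(fs)$ for $s\in\Gamma(T\mathcal O_y)$.

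So $u^*$ is an isomorphism of vector bundles over $U$, and
$$\theta=(u^*)^{-1}v^*\in\operatorname{End}(V|_U)$$
acts on the fibre $\Gamma(T\mathcal O_y)$ as multiplication by $f$ on the sheaf $T\mathcal O_y$. Since $f-f(y)$ acts nilpotently on that sheaf, the trace of $\theta$ at $y$ is $d\cdot f(y)$. This holds at every point of the reduced scheme $U$, so we have an equality of regular functions

$$\operatorname{tr}\theta=d\cdot f\quad\text{on }U.\tag{5}$$

### Step 4. The trace is constant on $Z$

Composition with $\sigma$ maps $\operatorname{Hom}(\Phi A,\Phi\mathcal O_x)$ to $\operatorname{Hom}(\Phi A,\Phi\mathcal O_Z)$, and likewise with $\mathcal O_M$ in place of $A$. By (4) we obtain $k$-linear maps
$$\sigma_*\colon V_A(x)\to V_A(Z),\qquad \sigma_*\colon V(x)\to V(Z).$$
By (3), they are right inverse to restriction from $Z$ to $x$. They commute with $u^*$ and $v^*$, because postcomposition commutes with precomposition. Therefore

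$$\theta|_Z\circ\sigma_*=\sigma_*\circ\theta|_x.\tag{6}$$

Choose a $k$-basis $e_1,\dots,e_d$ of $V(x)$. The elements $\sigma_*e_j$ lift it, so by Nakayama's lemma they form a basis of the free $\mathcal O_Z$-module $V(Z)$. By (6), the matrix of $\theta|_Z$ in this basis equals the matrix of $\theta|_x$ in the basis $(e_j)$. Taking traces and using (5) gives
$$d\cdot f|_Z=d\cdot f(x)=0.$$

Now suppose $d\neq0$ in $k$. Then $f|_Z=0$ for every $f$ in the maximal ideal of $\mathcal O_{M,x}$, so $Z$ is the reduced point $x$. Thus the counit $S\mathcal O_x\to\mathcal O_x$ is an isomorphism for every $x$.

### Step 5. Conclusion

Under (2), the map
$$\Phi\colon\operatorname{Hom}^i(B,C)\to\operatorname{Hom}^i(\Phi B,\Phi C)\tag{7}$$
has two descriptions. It is composition with the counit $SB\to B$, and it is also composition with the unit $C\to TC$.

By the first description and Step 4, the map (7) is bijective whenever $B=\mathcal O_x$. By the second, the cone $C'$ of $C\to TC$ then satisfies $\operatorname{Hom}^i(\mathcal O_x,C')=0$ for all $x$ and $i$. Part (a) of the lemma gives $C'=0$. So $C\to TC$ is an isomorphism for every $C$, and (7) is bijective for all $B$ and $C$. ∎

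## 4. Proof of Theorem 1

Conditions (i) and (ii) hold for the identity functor, since distinct points are disjoint and $\mathcal O_{M,x}$ has global dimension $m$. They therefore hold for any fully faithful functor.

For the converse, by Theorem 2 we only need the standard fact that $\Phi_E$ has both adjoints. It is the composite of $p_M^*$, $E\otimes-$ and $p_{X*}$. Each of these has an adjoint on one side, namely $p_{M*}$, $E^\vee\otimes-$ and $p_X^*$. On a smooth complete variety $Y$, Serre duality gives
$$\operatorname{Hom}(B,C)=\operatorname{Hom}(C,\Sigma B)^*,\qquad \Sigma=-\otimes\omega_Y[\dim Y].$$
Applying it twice turns an adjunction $F\dashv G$ into adjunctions $\Sigma^{-1}G\Sigma\dashv F$ and $G\dashv\Sigma F\Sigma^{-1}$. So each of the three functors has both adjoints, and so does $\Phi_E$. ∎

## 5. Remarks on the hypotheses

Nothing in this section is needed for the proofs above.

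**Functors without a kernel.** Every $k$-linear exact functor between the derived categories of two smooth projective varieties has both adjoints ([BV]; see [CS, Proposition 3.5]). By Theorem 2, the criterion holds for all such functors in characteristic zero. Not all of them are of Fourier–Mukai type [RVN, CO].

**Characteristic $p$.** The condition $p\nmid d$ cannot be omitted, as an example from [HLS1] shows. Let $M$ be smooth and projective of dimension $m>0$, and let $\Phi$ be pushforward along the relative Frobenius morphism. It sends the skyscrapers of distinct points to skyscrapers of distinct points, so it satisfies (i) and (ii). But $d=p^m$, whereas a fully faithful functor has $d=1$.

**Non-complete varieties.** Let $M$ and $X$ be any smooth varieties, and suppose that the support of $E$ is proper over both. By Grothendieck duality, $\Phi_E$ has the adjoints
$$L=p_{M*}\bigl(E^\vee\otimes p_X^*(-\otimes\omega_X)\bigr)[\dim X],\qquad R=p_{M*}\bigl(E^\vee\otimes p_X^*(-)\bigr)\otimes\omega_M[m].$$
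So Theorem 2 gives the criterion in this setting too.

With no properness assumption, the criterion is false even in characteristic zero. Let $M$ be an elliptic curve, $\widehat M$ its dual, and $\mathcal P$ the Poincaré bundle. Let $g\colon X\to\widehat M$ be a nontrivial $\mathbb G_a$-torsor (Serre's surface), and put $E=(1\times g)^*\mathcal P$. Then $\Phi_E=g^*\Phi_{\mathcal P}$ maps $D(M)$ to $D(X)$, and
$$\operatorname{Hom}^i(\Phi_E\mathcal O_x,\Phi_E\mathcal O_y)=H^i\bigl(\widehat M,\ \mathcal P_x^{-1}\otimes\mathcal P_y\otimes g_*\mathcal O_X\bigr).$$

Degree along the fibres gives an exhaustive filtration of $g_*\mathcal O_X$ with quotients $\mathcal O_{\widehat M}$. A nontrivial line bundle of degree zero on $\widehat M$ has no cohomology, and $\dim\widehat M=1$. Hence (i) holds.

A global function on $X$ of fibre degree $n\ge1$ is locally $a_nt^n+a_{n-1}t^{n-1}+\cdots$, where $t$ is a torsor coordinate and $a_n$ is a nonzero constant. The centre of mass $t=-a_{n-1}/(na_n)$ of its zeros would be a section of $g$, which is impossible. So $H^0(X,\mathcal O_X)=k$, and (ii) holds.

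However, $\Phi_{\mathcal P}\mathcal O_M\cong\mathcal O_0[-1]$ by [Mu]. Thus $\Phi_E\mathcal O_M\cong\mathcal O_{g^{-1}(0)}[-1]$ has endomorphism ring $k[t]$, and $\Phi_E$ is not full.
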